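\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem,cite}
\usepackage[hidelinks]{hyperref}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=4pt}

\newcommand{\N}{\mathbb N_0}
\newcommand{\V}{\mathsf V}
\newcommand{\AI}{\mathbf{AI}}
\newcommand{\Fvar}{\mathcal F}
\newcommand{\Uvar}{\mathcal U}
\newcommand{\Vvar}{\mathcal V}
\newcommand{\Syn}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Con}{Con}
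\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tp}{tp}

\begin{document}
\title[Intervals of ai-semiring varieties]
{The intervals in the lattice of varieties of additively idempotent semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16Y60, 08B15, 06B15}
\keywords{semiring, variety, subvariety interval, semidistributive lattice,
semilattice with operators, max-plus matrix}

\begin{abstract}
We prove that a lattice is isomorphic to an interval in the lattice of
varieties of additively idempotent semirings if and only if it is dually
algebraic, is join-semidistributive, and has at most countably many dually
compact elements. In particular, the finite intervals are exactly the finite
join-semidistributive lattices. The proof represents the dual lattice by
congruences of a semilattice with operators, and transfers these congruences
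to semiring varieties through a self-similar language on three letters.

We then determine the sublattices of the interval between the varieties
generated by max-plus matrix semirings of two different dimensions, both full
or both upper triangular. They are the lattices that embed in a countable
product of finite lower bounded lattices. Hence each such interval satisfies
no nontrivial lattice identity and contains a copy of the subvariety lattice
of every finite additively idempotent semiring.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

An \emph{additively idempotent semiring}, or \emph{ai-semiring}, is an algebra
$(A,\oplus,\cdot)$ in which $\oplus$ is a semilattice operation and $\cdot$ is
an associative operation distributing over $\oplus$ from both sides. There are
no constants in the signature. We write $u\leq v$ for the identity
$u\oplus v\approx v$. The variety of all ai-semirings is denoted by $\AI$, and
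the variety generated by an algebra or a class $\mathcal C$ by
$\V(\mathcal C)$. For varieties $\mathcal X\subseteq\mathcal Y$, the
\emph{interval} $[\mathcal X,\mathcal Y]$ is the lattice of varieties lying
between them.

The max-plus algebra $S=(\N,\max,+)$ is a basic example. Let $\overline S$ be
its extension by the zero $-\infty$, and put
\[
 \Fvar_n=\V(\mathbf M_n(S)),\qquad \Uvar_n=\V(\mathbf{UT}_n(\overline S)),
\]
where $\mathbf M_n$ and $\mathbf{UT}_n$ denote the semirings of all and of
upper triangular $n\times n$ matrices. Both sequences of varieties ascend and
contain $\V(S)$. Jiao and Yue \cite{JY} proved that $[\Fvar_n,\Fvar_m]$ and
$[\Uvar_n,\Uvar_m]$ have cardinality $2^{\aleph_0}$ when $n<m$. They embedded
a power set in these intervals by a map that preserves joins, and made no
claim about meets.

Intervals of ai-semiring varieties have mostly been studied one at a time.
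Some have been computed: for instance, the variety defined by $x^2\approx x$
has a distributive lattice of $78$ subvarieties \cite{Pastijn}. Others are
known to have cardinality $2^{\aleph_0}$; recent examples are in
\cite{GRY,GRZ,ZG}. Flat extensions relate certain subvariety lattices to
lattices of quasivarieties of groups \cite{Jackson,RJZL}. The general question
behind these results is which lattices occur as intervals.

For varieties of groupoids, Je\v zek \cite{Jezek} showed that every dually
algebraic lattice with at most countably many dually compact elements occurs.
Here a lattice is \emph{dually algebraic}, and an element is \emph{dually
compact}, if the lattice is algebraic, respectively the element is compact,
after the order is reversed. For ai-semirings there is a further restriction.
Congruence lattices of semilattices are meet-semidistributive \cite{Papert},
so every interval is \emph{join-semidistributive}:
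\[
 x\vee y=x\vee z\quad\Longrightarrow\quad x\vee y=x\vee(y\wedge z).
\]
Our main result says that there are no other restrictions.

\begin{thm}\label{thm:main}
A lattice is isomorphic to an interval in the lattice of ai-semiring varieties
if and only if it is dually algebraic, is join-semidistributive, and has at
most countably many dually compact elements. In particular, a finite lattice
is isomorphic to such an interval if and only if it is join-semidistributive.
\end{thm}

Above the max-plus algebra the answer is different. A finite lattice is
\emph{lower bounded} if it is the image of a finitely generated free lattice
under a homomorphism whose fibres have least elements. This class is closed
under sublattices and finite products, and is properly contained in the class
of finite join-semidistributive lattices; see \cite[Chapter II]{FJN}. In the
next statement, embeddings preserve both joins and meets.

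\begin{thm}\label{thm:matrix}
Let $1\leq n<m$. The following are equivalent for a lattice $L$.
\begin{enumerate}
\item $L$ embeds in $[\Fvar_n,\Fvar_m]$.
\item $L$ embeds in $[\Uvar_n,\Uvar_m]$.
\item $L$ embeds in $[\V(S),\AI]$.
\item $L$ embeds in a product of countably many finite lower bounded lattices.
\end{enumerate}
A finite lattice satisfies these conditions if and only if it is lower bounded.
They also hold for the countably generated free lattice and for the subvariety
lattice of every locally finite ai-semiring variety.
\end{thm}

The proof of Theorem~\ref{thm:main} has two independent parts, and both concern
\emph{semilattices with operators}. These are join-semilattices $(T,\vee,0)$
with a set $F$ of unary operations preserving $\vee$ and $0$; we call one
\emph{countable} if $T$ and $F$ are countable. Adaricheva and Nation \cite{AN}
used their congruence lattices to describe lattices of quasivarieties. The
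first part realizes the dual of the given lattice as an interval of such
congruences. The closest earlier result is that of Adaricheva, Gorbunov and
Tumanov \cite{AGT}, by which every finite meet-semidistributive lattice is a
sublattice of the congruence lattice of a semilattice.

The second part turns congruences into varieties. To obtain a whole interval,
one must control every identity of its lower endpoint, including those whose
extra summands place complicated conditions on the variables. We do this with
a language containing a coded generic solution of each such condition. The
semirings are valued versions of Pol\'ak's syntactic semirings \cite{Polak},
and the coding is of the kind used in Evans' embedding theorem \cite{Evans}.

Fix a countably infinite set $X$ of variables. For an alphabet $Z$, let $Z^+$
be the set of nonempty words and let $Z^*=Z^+\cup\{\eps\}$. The free
ai-semiring on $Z$ consists of the nonempty finite subsets of $Z^+$, which we
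call \emph{polynomials} and also write as sums. Every identity is equivalent
to finitely many inequalities $u\leq P$, with $u$ a word and $P$ a polynomial.
A \emph{substitution} from $Z$ to $Z'$ is a homomorphism between the free
ai-semirings on these alphabets. It is a \emph{word substitution} if it sends
letters to single words. A \emph{selection} of $\rho$ is a word substitution
$\alpha$ with $\alpha(z)\in\rho(z)$ for each letter $z$.

Sections~\ref{sec:chains} and \ref{sec:semilattice} contain the first part of
the proof. Section~\ref{sec:language} constructs the language, and
Section~\ref{sec:intervals} completes the proof of Theorem~\ref{thm:main}.
Theorem~\ref{thm:matrix} is proved in Section~\ref{sec:matrix}.

\section{Chains of compact elements}\label{sec:chains}

In this section and the next, $M$ is a meet-semidistributive algebraic lattice
whose set $C$ of compact elements is countable. We construct a chain descending
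from each element of $C$ to $0$, in such a way that pieces of different chains
can be matched with one another.

A \emph{step} is a pair $(c,c')$ of elements of $C$ with $c>c'$. An element
$\lambda\in C$ \emph{crosses} it if $c\leq c'\vee\lambda$. A
\emph{subdivision} of $(c,c')$ is a sequence of steps
$(c_0,c_1),\ldots,(c_{k-1},c_k)$ with $c_0=c$ and $c_k=c'$. An element crossing
a step crosses every member of a subdivision, and $0$ crosses no step. For a
finite join-subsemilattice $\Lambda$ of $C$, a step is \emph{$\Lambda$-prime}
if the elements of $\Lambda$ that do not cross it are closed under joins.

Semidistributivity enters only through the following lemma. The iteration in
its proof is the standard one for this law; compare \cite{Czedli}.

\begin{lem}\label{lem:prime}
Every step has a subdivision into $\Lambda$-prime steps.
\end{lem}
\begin{proof}
We use induction on the number of elements of $\Lambda$ not crossing $(c,c')$.
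Suppose that $\alpha\vee\beta$ crosses this step while $\alpha,\beta\in\Lambda$
do not. It suffices to find a subdivision in which each step is crossed by
$\alpha$ or by $\beta$.

Let $R$ consist of $c'$ and all compact $x$ with $c'<x\leq c$ for which
$(x,c')$ has such a subdivision. If $x,y\in R$, then joining $x$ to a
subdivision for $y$ leads from $x\vee y$ down to $x$. Hence $R$ is closed under
joins. Put $e=\bigvee R$. A compact element $y\leq c\wedge(e\vee\alpha)$
satisfies $y\leq x\vee\alpha$ for some $x\in R$, and then $x\vee y\in R$.
Therefore $c\wedge(e\vee\alpha)=e$, and likewise $c\wedge(e\vee\beta)=e$.
Meet-semidistributivity gives $e=c\wedge(e\vee\alpha\vee\beta)=c$. Since $c$ is
compact, $c\in R$.
\end{proof}

\begin{pro}\label{pro:chains}
There are disjoint countable chains $B_m$ $(m\in C)$ with least elements $0_m$
and greatest elements $1_m$, order-reversing maps $\ell\colon B_m\to C$ with
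$\ell(0_m)=m$ and $\ell(1_m)=0$, up-sets $\Cr(p,q)\subseteq C$ defined for $p,q$
in the same chain, and a countable set $\mathcal H$ of order-preserving maps
between the chains, with the following properties.
\begin{enumerate}
\item $\Cr(p,q)=C$ if $q\leq p$, and always
 $\Cr(p,q)\cap\Cr(q,r)\subseteq\Cr(p,r)$.
\item $\ell(p)\in\Cr(p,q)$, and $\ell(p)\leq\ell(q)\vee\lambda$ for every
 $\lambda\in\Cr(p,q)$.
\item $\Cr(p,q)\subseteq\Cr(\mu(p),\mu(q))$ for $\mu\in\mathcal H$.
\item Let $p\in B_m$, $r_1\in B_{m_1}$ and $r_2\in B_{m_2}$ satisfy
 $\ell(p)\leq\ell(r_1)\vee\ell(r_2)$. Then there are points
 $p=p_0<\cdots<p_k=1_m$, with $k\geq0$, such that for each $i\geq1$ some
 $j\in\{1,2\}$ and $\mu\in\mathcal H$ satisfy $\mu(r_j)=p_{i-1}$ and
 $\mu(1_{m_j})=p_i$.
\end{enumerate}
\end{pro}
\begin{proof}
We proceed in stages. At each stage there are finitely many finite chains, on
which $\ell$ is defined. A \emph{gap} is a pair $p<q$ of consecutive points.
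Every gap is labelled by a step, subject to two conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ell(p)$ crosses the label;
\item either $\ell(p)=\ell(q)$, or the label is $(\ell(p),\ell(q))$.
\end{enumerate}

Enumerate $C$. A stage begins by introducing the chain for the next element
$m$, if there is one. This chain is a single gap labelled $(m,0)$, or a single
point if $m=0$. All gaps are then refined as follows. Let $\Lambda$ be the
join-semilattice generated by the present values of $\ell$; it contains $0$.
For each step $J$ that occurs as a label, choose a subdivision $s(J)$ into
$\Lambda$-prime steps. Let $\Pi$ be the finite set of steps occurring in these
subdivisions. Call $\ell(p)$ a \emph{level} of $J$ whenever a gap $p<q$ is
labelled $J$. Let $t(J)$ be a list of those members of $\Pi$ that are crossed by
every level of $J$.

Divide each gap $p<q$ labelled $J$ into consecutive gaps, labelled first by the
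members of $t(J)$ and then by those of $s(J)$. If $\ell(p)=\ell(q)$, give this
value to all new points. Otherwise keep the value $\ell(p)$ along $t(J)$, and
let $\ell$ run through the subdivision along $s(J)$. Conditions (a) and (b) are
preserved.

Let $B_m$ be the union over all stages of the chains for $m$. For $p<q$, let
$\Cr(p,q)$ consist of the elements that, at every sufficiently late stage, cross
the labels of all gaps between $p$ and $q$. Put $\Cr(p,q)=C$ otherwise. Then (i)
is clear, and (ii) follows from (a) and (b).

Two gaps $r<r'$ and $p<p'$ with the same label at the same stage are divided in
the same way at all later stages. This gives an isomorphism $[r,r']\to[p,p']$
of intervals of the final chains that preserves the later gaps and their labels.
Extend it to the whole chain by the value $p$ below $r$ and the value $p'$ above
$r'$. Let $\mathcal H$ be the set of these maps. They satisfy (iii).

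For (iv), consider a refinement performed after $p,r_1,r_2$ have appeared, and
let $p_0<\cdots<p_k$ be all the points from $p$ to $1_m$ just after it. Let $I$
be the label of $p_{i-1}<p_i$. Then $I\in\Pi$, and $\ell(p)$ crosses $I$ by (a).
We claim that $I$ occurs in $t(J)$ for the label $J$ of some old gap above $r_1$
or above $r_2$. Otherwise, choose for each such $J$ a level that does not cross
$I$, and let $\lambda$ be the join of these levels. As $I$ is $\Lambda$-prime,
$\lambda$ does not cross $I$. But $\lambda$ crosses every such $J$ by (a), so
(b) gives $\lambda\geq\ell(r_1)\vee\ell(r_2)\geq\ell(p)$, a contradiction. Thus
a new gap above some $r_j$ is labelled $I$. The member of $\mathcal H$ that maps
it onto $p_{i-1}<p_i$ is the required $\mu$.
\end{proof}

\section{Congruence intervals of semilattices with operators}
\label{sec:semilattice}

We next use these chains to build a semilattice carrying a distance with values
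in $C$. The congruences in the required interval will be the relations
``distance at most $\theta$''.

\begin{defn}
\emph{States} and \emph{links} of sort $m\in C$, the order on the states of each
sort, and the \emph{position} $\pos s\in B_m$ of a state of sort $m$ are defined
by simultaneous induction.
\begin{enumerate}
\item A link of sort $m$ is a triple $e=(t_e,o_e,\mu_e)$. Here $t_e$ is a state
 of sort $m$, $o_e$ is a state of some sort $m'$, and
 $\mu_e\colon B_{m'}\to B_m$ is a member of $\mathcal H$ with
 $\mu_e(\pos o_e)=\pos t_e$.
\item A state $s$ of sort $m$ consists of a bit $\delta(s)\in\{0,1\}$, a finite
 set $E(s)$ of links of sort $m$, and a state $s_e>o_e$ for each $e\in E(s)$.
 We require $t_e\leq s$ for all $e\in E(s)$.
\item The relation $s\leq s'$ means that $\delta(s)\leq\delta(s')$,
 $E(s)\subseteq E(s')$, and $s_e\leq s'_e$ for all $e\in E(s)$.
\item If $\delta(s)=1$, then $\pos s=1_m$. Otherwise $\pos s$ is the greatest of
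 $0_m$ and the points $\mu_e(\pos s_e)$ with $e\in E(s)$.
\end{enumerate}
The induction is on \emph{rank}. The rank of $s$ is $0$ if $E(s)$ is empty, and
otherwise is one more than the largest rank of the states $t_e,o_e,s_e$ with
$e\in E(s)$.
\end{defn}

Informally, a link becomes available once $t_e$ has been reached. It lets a state
advance along $B_m$ by following a second state, which starts at $o_e$.

Put $s_e=o_e$ for the links $e\notin E(s)$ of sort $m$. The order is then
componentwise. By induction on rank, the states of sort $m$ form a countable
join-semilattice $T_m$ with componentwise joins. Let $s^+$ be the state obtained
from $s$ by setting its bit to $1$. For $s,s'\in T_m$, define $d(s,s')\in C$ by
induction on the rank of $s'$:
\begin{equation}\label{eq:distance}
 d(s,s')=\bigvee_{e\in E(s')}d(s_e,s'_e)\ \vee\
 \begin{cases}\ell(\pos s),&\delta(s')=1,\\ 0,&\delta(s')=0.\end{cases}
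\end{equation}

\begin{lem}\label{lem:distance}
The following hold for $s,s',s''\in T_m$.
\begin{enumerate}
\item $d(s,s')=0$ if $s'\leq s$, and $d(s,s'\vee s'')=d(s,s')\vee d(s,s'')$.
\item $d(s,s')\in\Cr(\pos s,\pos s')$.
\item $d(s,s'')\leq d(s,s')\vee d(s',s'')$.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion of (i) follows by induction from $\ell(1_m)=0$. In particular
$d(s_e,o_e)=0$, so the join in \eqref{eq:distance} may be extended over all links
of sort $m$. The second assertion then follows by induction as well.

For (ii), put $\lambda=d(s,s')$ and use induction on the rank of $s'$. If
$\delta(s')=1$, then $\lambda\geq\ell(\pos s)$ and
Proposition~\ref{pro:chains}(ii) applies. If $\pos s'=0_m$, there is nothing to
prove. Otherwise $\pos s'=\mu_e(\pos s'_e)$ for some $e\in E(s')$. Put
$q=\mu_e(\pos s_e)$. Since $\lambda\geq d(s_e,s'_e)$, the induction hypothesis
and Proposition~\ref{pro:chains}(iii) give $\lambda\in\Cr(q,\pos s')$. It remains
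to show that $\lambda\in\Cr(\pos s,q)$. If $e\in E(s)$, then $q\leq\pos s$. If
not, then $q=\pos t_e$. In this case $t_e\leq s'$ gives $\lambda\geq d(s,t_e)$,
and the induction hypothesis applies to $t_e$.

By (ii) and Proposition~\ref{pro:chains}(ii),
$\ell(\pos s)\leq d(s,s')\vee\ell(\pos s')$. Now (iii) follows from
\eqref{eq:distance} by induction on the rank of $s''$.
\end{proof}

A link $e$ of sort $m$ with $o_e\in T_{m'}$ gives two join-preserving maps. One is
the projection $T_m\to T_{m'}$, $s\mapsto s_e$. The other is
$\iota_e\colon T_{m'}\to T_m$, where $\iota_e(x)$ is $t_e$ with its $e$-component
replaced by $x\vee o_e$. Comparison of ranks shows that $e\notin E(t_e)$. Hence
$\iota_e(x)$ is a state above $t_e$, and $\iota_e(o_e)=t_e$.

Let $T$ be the disjoint union of the $T_m$, with a new least element $0$ and a
new greatest element $\top$. States of different sorts have join $\top$. Extend
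each of the above maps to $T$ by fixing $0$ and sending every other element
outside its domain to $\top$. These extensions make $T$ a countable semilattice
with operators. For $\theta\in M$, let $\equiv_\theta$ have the singleton classes
$\{0\}$ and $\{\top\}$, and let it relate two states $s,s'$ when they have the
same sort and $d(s,s')\vee d(s',s)\leq\theta$.

\begin{thm}\label{thm:semilattice}
The map $\theta\mapsto{\equiv_\theta}$ is an isomorphism from $M$ onto the
interval $[\equiv_0,\equiv_1]$ of $\Con T$. The congruence $\equiv_1$ is proper.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:distance}, $\equiv_\theta$ is an equivalence relation and
\[
 d(s\vee x,s'\vee x)=d(s\vee x,s')\leq d(s,s').
\]
Projections do not increase $d$, and
$d(\iota_e(x),\iota_e(x'))=d(x\vee o_e,x'\vee o_e)\leq d(x,x')$. Thus
$\equiv_\theta$ is a congruence, and it separates $0$ from $\top$. The least
state $b$ of sort $m$ has $d(b,b^+)=m$, so the map preserves and reflects order.

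Let $\Theta\in[\equiv_0,\equiv_1]$. Write $x\preceq s$ if
$(s\vee x,s)\in\Theta$. This is a quasi-order that contains $\leq$ and is
preserved by the operators, and each set $\{x:x\preceq s\}$ is closed under
joins. Call a state $s$ \emph{good} if $s^+\preceq s$.

We claim that if $s_1,s_2$ are good and
$\ell(\pos s)\leq\ell(\pos s_1)\vee\ell(\pos s_2)$, then $s$ is good. Apply
Proposition~\ref{pro:chains}(iv) to the three positions. Starting with $t_0=s$,
we construct states $t_i$ of position $p_i$. Given $t_{i-1}$, take $j$ and $\mu$
as in that proposition. Then $e=(t_{i-1},s_j,\mu)$ is a link. The state
$t_i=\iota_e(s_j^+)$ has position $p_i$, and
\[
 t_{i-1}\leq t_i\preceq\iota_e(s_j)=t_{i-1}.
\]
Finally $\ell(\pos t_k)=0$, so $t_k^+\equiv_0t_k$. Therefore
$s^+\leq t_k^+\preceq t_k\preceq s$, which proves the claim.

Every $s^+$ is good, and every element of $C$ has the form $\ell(\pos s)$. By the
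claim, the values $\ell(\pos s)$ of the good states form an ideal of $C$. If
$\theta$ is its join, then $s$ is good exactly when $\ell(\pos s)\leq\theta$. We
obtain $\Theta={\equiv_\theta}$ by proving
\[
 s'\preceq s\quad\Longleftrightarrow\quad d(s,s')\leq\theta
 \qquad(s,s'\in T_m)
\]
by induction on the rank of $s'$.

Suppose that $s'\preceq s$. For $e\in E(s')$ we have $s'_e\preceq s_e$, and so
$d(s_e,s'_e)\leq\theta$. If $\delta(s')=1$, then $s^+\leq s\vee s'\preceq s$, so
$s$ is good. Hence $d(s,s')\leq\theta$.

Conversely, suppose that $d(s,s')\leq\theta$, and let $e\in E(s')$. The induction
hypothesis gives $t_e\preceq s$ and $s'_e\preceq s_e$. Consequently
\[
 \iota_e(s'_e)\preceq\iota_e(s_e)\leq s\vee t_e\preceq s.
\]
If $\delta(s')=1$, then also $s^+\preceq s$. The state $s'$ lies below the join of
$s$ and these elements, so $s'\preceq s$.
\end{proof}

\section{A self-similar language}\label{sec:language}

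In this section and the next, $(T,\vee,0,F)$ is an arbitrary countable
semilattice with operators. We may assume that $F$ is closed under composition
and contains the identity map and the zero map, since this does not change the
congruences. We construct a language whose words take values in $T$, and on which
substitutions act as the operators.

\subsection{The language and its frames}
Fix three variables $\Sigma=\{a,b,c\}\subseteq X$ and put
\[
 K=a\oplus b\oplus c\oplus a^2\oplus b^2\oplus c^2\oplus abc.
\]
A \emph{block} is a tuple $i=(Z_i,\Gamma_i,w_i,s_i,\tau_i,f_i)$, where $Z_i$ is a
nonempty finite subset of $X$, $\Gamma_i$ is a nonempty finite set of
substitutions from $Z_i$ to $\Sigma$, $w_i\in Z_i^+$, $s_i\in T$, $\tau_i$ is a
word substitution from $\Sigma$ to $Z_i$, and $f_i\in F$. The last four entries
are the \emph{marks} of the block. There are countably many blocks.

Let $Y$ be the disjoint union of $T$ and one copy of $Z_i$ for each block $i$.
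Choose distinct positive integers $n_y$ $(y\in Y)$, and define an injective
homomorphism $\gamma\colon Y^*\to\Sigma^*$ by the \emph{code words}
\[
 \gamma(y)=c\,a^{n_y}\,b\,a^{n_y}.
\]
Write $\cw s=\gamma(s)$ for $s\in T$. Let $\gamma_i$ be the word substitution from
$Z_i$ to $\Sigma$ given by the copy of $Z_i$ belonging to $i$. We take the integers
so large that $\gamma_i(z)$ is longer than every word of $\rho(z)$, for all
$z\in Z_i$ and $\rho\in\Gamma_i$. Induction on length then defines a unique
language $D\subseteq\Sigma^+$ such that
\begin{equation}\label{eq:D}
 \begin{gathered}
 D=K\cup\{\cw s:s\in T\}\cup\bigcup_i\gamma_i(D_i),\\
 D_i=\{v\in Z_i^+:\rho(v)\subseteq D\text{ for all }\rho\in\Gamma_i\}.
 \end{gathered}
\end{equation}
A code word is determined by any prefix containing $b$, and also by any suffix
containing $b$. In particular, a code word occurs in a product of code words only
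as one of the factors.

\begin{lem}\label{lem:square}
Let $x\in\Sigma^+$ and $p,q\in\Sigma^*$. If $pxq$ and $px^2q$ belong to $D$, then
$p=q=\eps$, and $x$ is a letter or a product of code words.
\end{lem}
\begin{proof}
We use induction on the length of $px^2q$. The case $px^2q\in K$ is immediate.
Otherwise $px^2q=\gamma(v')$ for some $v'\in Y^+$. Then $pxq$ begins with $c$ and
contains $b$. It is therefore not in $K$, and $pxq=\gamma(v)$ for some $v\in Y^+$.

If $x$ contained no $c$, doubling it would turn one code word into another. This
is impossible, since doubling either repeats $b$ or changes just one of the two
exponents. Hence $x=x_1\gamma(z)x_2$, where $z\in Y^*$, the word $x_1$ contains no
$c$, and $x_2$ begins with the last $c$ of $x$. In $px^2q$ the factor $x_2x_1$ is
followed by $c$, so it is a code word $\gamma(y)$.

If $x_2$ contains $b$, then the code word of $pxq$ beginning with $x_2$ is
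$\gamma(y)$. Thus $q$ begins with $x_1$, and $px^2q$ arises from $pxq$ by doubling
a factor $\gamma(zy)$. If $x_1$ contains $b$, then similarly $p$ ends with $x_2$,
and a factor $\gamma(yz)$ is doubled. In both cases
\[
 v=v_1v_2v_3,\qquad v'=v_1v_2^2v_3,\qquad |\gamma(v_2)|=|x|.
\]
Since $|v'|\geq2$ and the words $v,v'$ have the same letters, they lie in the same
$D_i$. A selection of a member of $\Gamma_i$ sends them to words of $D$ shorter
than $px^2q$. By induction $v_1=v_3=\eps$. Comparison of lengths gives
$p=q=\eps$, and so $x=\gamma(v)$.
\end{proof}

A \emph{frame} is a substitution $\sigma$ from $\Sigma$ to $\Sigma$ with
$\sigma(K)\subseteq D$.

\begin{lem}\label{lem:frames}
If $p\sigma(K)q\subseteq D$ for a substitution $\sigma$ and $p,q\in\Sigma^*$, then
$p=q=\eps$. The frames are the identity substitution $\id$ and the substitutions
$\gamma_i\sigma'$, where $\sigma'$ is a substitution from $\Sigma$ to $Z_i$ such
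that $\rho\sigma'$ is a frame for every $\rho\in\Gamma_i$.
\end{lem}
\begin{proof}
The first assertion is Lemma~\ref{lem:square} applied to a word of $\sigma(a)$.

Let $\alpha$ be a selection of a frame $\sigma$. By the same lemma, each of
$\alpha(a),\alpha(b),\alpha(c)$ is a letter or a product of code words. If
$\alpha(abc)\in K$, then $\alpha=\id$. Otherwise $\alpha(abc)$ is a product of code
words. Since code words have length at least four, none of the three images is a
letter, and by \eqref{eq:D} all three lie in the same $\gamma_i(Z_i^+)$. Changing a
selection at one letter changes neither the alternative that holds nor the block
$i$. Hence $\sigma=\id$ or $\sigma=\gamma_i\sigma'$. Finally, \eqref{eq:D} shows
that $\gamma_i\sigma'$ is a frame exactly when every $\rho\sigma'$ is one.
\end{proof}

The longest word of $\rho\sigma'(a)$ is shorter than the longest word of
$\gamma_i\sigma'(a)$. We may therefore define the \emph{depth} of a frame by
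$h(\id)=0$ and $h(\gamma_i\sigma')=1+\max_{\rho\in\Gamma_i}h(\rho\sigma')$.

\subsection{Types and values}
The \emph{type} of a word of $D$ is defined by induction on length. A word of $K$
or a word $\cw s$ is its own type, and this type has \emph{height} $0$. For
$v\in D_i$, put
\begin{equation}\label{eq:type}
 \tp\gamma_i(v)=\bigl(i,(\tp[\rho(v)])_{\rho\in\Gamma_i}\bigr),
 \qquad\text{where }\tp[Q]=\{\tp w:w\in Q\}.
\end{equation}
Its height is one more than the largest height of a type in the sets
$\tp[\rho(v)]$. Only finitely many words have a given type. Indeed, by induction
the type bounds the lengths of the words of $\rho(v)$, and hence the length of $v$.

For each frame $\sigma$, define a map $\widehat\sigma$ on types by induction on
depth. Let $\widehat{\id}$ be the identity map, and let
\begin{equation}\label{eq:action}
 \widehat{\gamma_i\sigma'}(x)
 =\bigl(i,(\{\widehat{\rho\sigma'}(x)\})_{\rho\in\Gamma_i}\bigr).
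\end{equation}
If $v\in\sigma'(w)$, then $\rho(v)$ is a nonempty subset of $\rho\sigma'(w)$.
Induction on depth therefore gives
\begin{equation}\label{eq:invariance}
 \sigma(w)\subseteq D,\qquad \tp[\sigma(w)]=\{\widehat\sigma(\tp w)\}
 \qquad(w\in D),
\end{equation}
and shows that $\widehat\sigma$ raises all heights by $h(\sigma)$. It follows that
frames are closed under composition, with
$\widehat{\sigma\chi}=\widehat\sigma\widehat\chi$. Moreover, a selection of a frame
is a frame inducing the same map on types.

\begin{lem}\label{lem:overlap}
Let $\sigma,\tau$ be frames and let $x,y$ be types with
$\widehat\sigma(x)=\widehat\tau(y)$.
\begin{enumerate}
\item If $x=y$, then $\widehat\sigma=\widehat\tau$.
\item If the height of $x$ is at least that of $y$, then $x=\widehat\chi(y)$ and
 $\widehat\tau=\widehat\sigma\widehat\chi$ for some frame $\chi$.
\end{enumerate}
\end{lem}
\begin{proof}
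We prove each part by induction on $h(\sigma)$. In (i) we have
$h(\sigma)=h(\tau)$, and in (ii) we have $h(\sigma)\leq h(\tau)$. If $\sigma=\id$,
then (i) is clear and (ii) holds with $\chi=\tau$. Otherwise \eqref{eq:action}
shows that $\sigma=\gamma_i\sigma'$ and $\tau=\gamma_i\tau'$ for the same $i$, and
that $\widehat{\rho\sigma'}(x)=\widehat{\rho\tau'}(y)$ for all $\rho\in\Gamma_i$.
Part (i) follows at once. In (ii), induction gives frames $\chi_\rho$ with
$x=\widehat{\chi_\rho}(y)$ and
$\widehat{\rho\tau'}=\widehat{\rho\sigma'}\,\widehat{\chi_\rho}$. By (i), the map
$\widehat{\chi_\rho}$ does not depend on $\rho$. Any $\chi_\rho$ can therefore
serve as $\chi$.
\end{proof}

For a frame $\pi\neq\id$, call $\widehat\pi$ \emph{irreducible} if it is not of the
form $\widehat\sigma\widehat\chi$ with $\sigma,\chi\neq\id$. By induction on depth,
every $\widehat\sigma$ is a possibly empty product of irreducible maps. By
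Lemma~\ref{lem:overlap}(ii), a type has at most one expression $\widehat\pi(x)$
with $\widehat\pi$ irreducible: both the map $\widehat\pi$ and the type $x$ are
determined. A type with no such expression is a \emph{root}.

We now use the marks. An irreducible map $\widehat\pi$ belongs to the unique block
$i$ appearing in its values. Put $f_{\widehat\pi}=f_i$ if $\gamma_i\tau_i$ is a
frame inducing $\widehat\pi$, and let $f_{\widehat\pi}$ be the zero map otherwise.
Define the \emph{value} $\nu(x)\in T$ of a type as follows. The root $\cw s$ has
value $s$. If $w_i\in D_i$ and $\tp\gamma_i(w_i)$ is a root, this root has value
$s_i$. All other roots have value $0$. For the remaining types put
\[
 \nu(\widehat\pi(x))=f_{\widehat\pi}(\nu(x))
 \qquad(\widehat\pi\text{ irreducible}).
\]
Adjoin a new greatest element $\infty$ to $T$. Put $\nu(w)=\nu(\tp w)$ for $w\in D$,
put $\nu(w)=\infty$ for the other words over $\Sigma$, and put
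$\nu(Q)=\bigvee_{w\in Q}\nu(w)$ for polynomials. In particular, $\nu(K)=0$.

\begin{lem}\label{lem:operators}
For every frame $\sigma$ there is $f_\sigma\in F$ such that
$\nu(\sigma(Q))=f_\sigma(\nu(Q))$ for all polynomials $Q\subseteq D$. Every member
of $F$ arises in this way.
\end{lem}
\begin{proof}
Factor $\widehat\sigma$ into irreducible maps, compose the corresponding operators,
and use \eqref{eq:invariance}. For the second assertion, let $f\in F$ and take a
block with $Z_i=\Sigma$, $\Gamma_i=\{\id\}$, $\tau_i=\id$ and $f_i=f$. The frame
$\gamma_i$ has depth one, so it induces an irreducible map, whose operator is $f$.
\end{proof}

\section{The intervals between ai-semiring varieties}\label{sec:intervals}

We now attach a variety to every congruence of $T$ and show that these varieties
fill an interval.

Let $\theta\in\Con T$, and extend $\theta$ by the class $\{\infty\}$. Identify
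polynomials $P,Q$ over $\Sigma$ when
\[
 \nu(pPq)\mathrel\theta\nu(pQq)\qquad\text{for all }p,q\in\Sigma^*.
\]
Since $\nu$ turns sums into joins and all contexts are allowed, this is a semiring
congruence. Let $A_\theta$ be the quotient.

Call a polynomial over $X$ \emph{keyed} if it contains $p\tau(K)q$ for some word
substitution $\tau$ and some $p,q\in X^*$. Keyed polynomials remain keyed under
addition, multiplication and substitution. Identifying all of them therefore gives
a relatively free ai-semiring $N$, which satisfies $P\approx Q$ exactly when $P=Q$
or both sides are keyed. Put
\[
 \Vvar_\theta=\V(A_\theta)\vee\V(N).
\]
The map $\theta\mapsto\Vvar_\theta$ reverses inclusions. We write $\Vvar_0$ when
$\theta$ is the equality relation. By Lemma~\ref{lem:frames}, a keyed polynomial
over $\Sigma$ has value $\infty$ in every nonempty context. Hence, for keyed $P$
and $Q$,
\begin{equation}\label{eq:test}
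 \Vvar_\theta\models P\approx Q\quad\Longleftrightarrow\quad
 \nu(\rho(P))\mathrel\theta\nu(\rho(Q))
 \text{ for all substitutions $\rho$ to $\Sigma$}.
\end{equation}
For $s,t\in T$, consider the identity
\[
 \kappa(s,t):\qquad K\oplus\cw s\approx K\oplus\cw t.
\]

\begin{lem}\label{lem:basic}
The variety $\Vvar_0$ satisfies $K\oplus Q\approx K\oplus\cw{\nu(Q)}$ for every
polynomial $Q\subseteq D$. The variety $\Vvar_\theta$ satisfies $\kappa(s,t)$ if
and only if $s\mathrel\theta t$.
\end{lem}
\begin{proof}
If $\rho$ is not a frame, then $\nu(\rho(K\oplus Q))=\infty$. If it is a frame,
this value is $f_\rho(\nu(Q))$ by Lemma~\ref{lem:operators}. Both assertions follow
from \eqref{eq:test}, using $\rho=\id$ for the necessity in the second.
\end{proof}

The next proposition is the central step. It accounts for all identities of the
lower endpoint, in any number of variables.

\begin{pro}\label{pro:reduction}
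Let $\beta$ be a proper congruence of $T$. Within $\Vvar_0$, every inequality
$u\leq P$ of $\Vvar_\beta$ is equivalent to an identity of the form $\kappa(s,t)$.
\end{pro}
\begin{proof}
An inequality valid in $\Vvar_0$ is equivalent to $\kappa(0,0)$, so we assume that
$u\leq P$ fails in $\Vvar_0$. Since it holds in $N$, the polynomial $P$ is keyed.
Let $Z$ be the set of variables of $P\oplus u$. Call a substitution $\rho$ from $Z$
to $\Sigma$ a \emph{solution} if $\rho(P)\subseteq D$. By \eqref{eq:test}, solutions
exist, and each of them also satisfies $\rho(u)\subseteq D$.

\smallskip\noindent\textit{Step 1. A generic solution.}
For a solution $\rho$, let $\Delta(\rho)$ consist of the following pairs and
triples, in which $w,w'\in P\oplus u$:
\begin{itemize}
\item the pairs $(w,w')$ with $\tp[\rho(w)]=\tp[\rho(w')]$;
\item the triples $(w,\sigma,x)$ such that $\sigma$ is a word substitution from
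 $\Sigma$ to $Z$, $\rho\sigma$ is a frame, $x$ is a type, and
 $\tp[\rho(w)]=\{\widehat{\rho\sigma}(x)\}$.
\end{itemize}
This set is finite. To see this, fix $w$, and let $v$ be a word of type $x$. The
words of $\rho\sigma(v)$ have a prescribed type. This bounds $|v|$ and leaves
finitely many choices for $x$. For each choice, Lemma~\ref{lem:overlap}(i)
determines $\widehat{\rho\sigma}$. It thus determines the type of the words of
$\rho\sigma(abc)$, which bounds $|\sigma(abc)|$.

Let $\Delta$ be the intersection of the sets $\Delta(\rho)$ over all solutions. By
finiteness, it is already the intersection over a nonempty finite set $\Gamma$ of
solutions. Consider a block $i$ with $Z_i=Z$ and $\Gamma_i=\Gamma$; its marks will
be chosen later. Then $\gamma_i$ is itself a solution, and \eqref{eq:type},
\eqref{eq:action} and Lemma~\ref{lem:frames} give
\[
 \Delta(\gamma_i)=\Delta.
\]
In particular, whether $\tp\gamma_i(u)$ is a root does not depend on the marks.
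Neither does the irreducibility of a map $\widehat{\gamma_i\sigma}$. Indeed, a
nontrivial factorization must have the form
$\widehat{\gamma_i\sigma'}\,\widehat\chi$, and it amounts to the equalities
$\widehat{\rho\sigma}=\widehat{\rho\sigma'}\,\widehat\chi$ for $\rho\in\Gamma$.

\smallskip\noindent\textit{Step 2. The type of $\gamma_i(u)$ is not a root.}
Suppose that it is a root. Choose the marks so that $w_i=u$, the element $s_i$ is
not $\beta$-related to $0$, and $f_i$ is the zero map. Then $\gamma_i(u)$ has value
$s_i$, while every word of $\gamma_i(D_i)$ of a different type has value $0$. Since
$u\leq P$ holds in $\Vvar_\beta$, we have $(w,u)\in\Delta$ for some $w\in P$. Hence
$\nu(\rho(u))=\nu(\rho(w))$ for every solution $\rho$. By \eqref{eq:test}, the
inequality holds in $\Vvar_0$, contrary to our assumption.

\smallskip\noindent\textit{Step 3. The equivalent identity.}
By Step 2, there is a triple $(u,\sigma,x_u)\in\Delta$ with
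$\widehat{\gamma_i\sigma}$ irreducible; here we pass to a selection to make $\sigma$
a word substitution. Let $P'$ be the set of $w\in P$ such that
$(w,\sigma,x_w)\in\Delta$ for some type $x_w$, which is then unique. Put
\[
 s=\nu(x_u),\qquad t=\bigvee_{w\in P'}\nu(x_w),
\]
where an empty join is $0$. For every solution $\rho$, the substitution $\rho\sigma$
is a frame, and Lemma~\ref{lem:operators} gives
\[
 \nu(\rho(u))=f_{\rho\sigma}(s)=\nu(\rho\sigma(\cw s)),\qquad
 \nu(\rho\sigma(K\oplus\cw t))=f_{\rho\sigma}(t)\leq\nu(\rho(P)).
\]
By \eqref{eq:test}, the variety $\Vvar_0$ satisfies
\[
 u\leq P\oplus\sigma(\cw s),\qquad \sigma(K\oplus\cw t)\leq P.
\]
Thus $\cw s\leq K\oplus\cw t$ implies $u\leq P$ within $\Vvar_0$.

For the converse, choose the marks so that $s_i=0$, $\tau_i=\sigma$, and $f_i$ is the
identity map. Then $\nu(\gamma_i(w))=\nu(x_w)$ for $w\in P'\cup\{u\}$, and the other
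words of $\gamma_i(P)$ have value $0$. Therefore $\nu(\gamma_i(u))=s$ and
$\nu(\gamma_i(P))=t$. Applying $\gamma_i$ to $u\leq P$ and using
Lemma~\ref{lem:basic}, we derive
\[
 \cw s\leq K\oplus\gamma_i(u)\leq K\oplus\gamma_i(P)\approx K\oplus\cw t.
\]
By Lemma~\ref{lem:basic} again, $\cw s\leq K\oplus\cw t$ is equivalent within
$\Vvar_0$ to $\kappa(s\vee t,t)$.
\end{proof}

\begin{thm}\label{thm:transfer}
Let $\beta$ be a proper congruence of a countable semilattice with operators $T$.
Then $\theta\mapsto\Vvar_\theta$ is a dual isomorphism from the lattice of
congruences contained in $\beta$ onto $[\Vvar_\beta,\Vvar_0]$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:basic}, the map is a dual order embedding. Let
$\mathcal W\in[\Vvar_\beta,\Vvar_0]$, and put $s\mathrel\theta t$ when
$\mathcal W\models\kappa(s,t)$. This is an equivalence relation contained in
$\beta$. For $r,s\in T$ and every frame $\sigma$, the variety $\Vvar_0$ satisfies
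\[
 K\oplus\cw s\oplus\cw r\approx K\oplus\cw{s\vee r},\qquad
 K\oplus\sigma(K\oplus\cw s)\approx K\oplus\cw{f_\sigma(s)}.
\]
Since every operator is some $f_\sigma$, it follows that $\theta$ is a congruence.
The varieties $\mathcal W$ and $\Vvar_\theta$ lie in the interval and satisfy the
same identities $\kappa(s,t)$. By Proposition~\ref{pro:reduction}, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lattice of ai-semiring varieties is dual to the lattice of fully invariant
congruences of the free ai-semiring on $X$. The latter is algebraic and has
countably many compact elements. It is a sublattice of the congruence lattice of the
additive semilattice, and so is meet-semidistributive \cite{Papert}. All three
properties pass to intervals.

Conversely, let $L$ have the stated properties. By Theorem~\ref{thm:semilattice},
its dual is isomorphic to an interval $[\alpha,\beta]$ of congruences of a countable
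semilattice with operators, with $\beta$ proper. Theorem~\ref{thm:transfer} gives
$L\cong[\Vvar_\beta,\Vvar_\alpha]$.
\end{proof}

\begin{cor}
The lattice of subquasivarieties of any quasivariety of countable signature is
isomorphic to an interval of ai-semiring varieties. The first-order theory of the
lattice of ai-semiring varieties is undecidable.
\end{cor}
\begin{proof}
Lattices of quasi-equational theories are algebraic and meet-semidistributive (see
\cite{AN}), and a countable signature gives countably many compact elements. This
proves the first assertion. The set of sentences true in all intervals reduces to
the first-order theory of the whole lattice. By Theorem~\ref{thm:main}, this set is
a subtheory of the theory of finite distributive lattices, which is hereditarily
undecidable \cite{Nies}.
\end{proof}

\section{Sublattices of the intervals between matrix varieties}\label{sec:matrix}

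In this section, we prove Theorem~\ref{thm:matrix}. We use three known facts. The
dual of the congruence lattice of a finite semilattice is lower bounded \cite{FKN}.
Every finite lower bounded lattice embeds in the lattice of subsemilattices of a
finite semilattice \cite{Rep,Ada}. Every nontrivial lattice identity fails in some
finite lower bounded lattice \cite{Day}.

\subsection{A restriction on sublattices}

\begin{pro}\label{pro:restriction}
The interval $[\V(S),\AI]$ embeds in a product of countably many finite lower bounded
lattices. So does the subvariety lattice of every locally finite ai-semiring variety.
\end{pro}
\begin{proof}
Evaluations at the numbers $0$ and $1$ show that the two sides of an identity of $S$
have the same variables and the same maximal word length. Let $W_k$ be the finite
additive semilattice of polynomials in the first $k$ variables whose words have
length at most $k$. It is a union of classes of every equational theory contained in
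that of $S$. Restriction to $W_k$ therefore preserves joins as well as meets of these
theories, and the restrictions together separate them. Now apply \cite{FKN}.

For a locally finite variety, restrict instead to its $k$-generated free algebra. This
is a finite retract of the countably generated free algebra, so restriction again
preserves joins and meets of fully invariant congruences.
\end{proof}

\subsection{Closure systems and multilinear languages}
Fix $n\geq1$. A word is \emph{multilinear} if it has no repeated letter. Let $R$ be a
set of multilinear words of length $2n$ over a finite alphabet with at least $2n$
letters. Let $L(R)$ consist of $R$ and all shorter nonempty multilinear words. The
syntactic semiring $\Syn(R)$ identifies polynomials $P,Q$ when
$pPq\subseteq L(R)\Leftrightarrow pQq\subseteq L(R)$ for all contexts $p,q$. We need
two results of Jiao and Yue.
\begin{enumerate}[label=\textup{(J\arabic*)}]
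\item $\Syn(R)\in\Fvar_{n+1}\cap\Uvar_{n+1}$ \cite[Theorem 3.3]{JY}.
\item In $\Fvar_n$ and in $\Uvar_n$, the sum of the even permutations of
 $x_1\cdots x_{2n}$ equals the sum of the odd permutations \cite[Lemma 2.6]{JY}. This
 is the semiring form of the Amitsur--Levitzki identity.
\end{enumerate}

There is an infinite sequence of finite simple graphs $G_1,G_2,\ldots$ such that the
only homomorphisms between its members are the identity maps; see \cite{HP} and
\cite[Chapter 4]{HN}. Such graphs are not bipartite and have minimum degree at least
two. Passing to a subsequence, we assume that $G_k$ has more than $k$ edges. Orient
each $G_k$ so that in-degrees and out-degrees differ by at most one. There are then
no sources or sinks.

As in \cite[Section 4]{JY}, take additional letters $a_1,\ldots,a_{2n-2}$, called
\emph{anchors}, and associate the word $a_1\cdots a_{2n-2}vv'$ with each arc $v\to v'$.
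Let $K_k$ be the set of all even permutations of the words associated with the arcs of
$G_k$. Choose $k$ arcs. Let $E_{k,j}$ be the set of odd permutations for the $j$th of
them, and fix $e_{k,j}\in E_{k,j}$. Put $K_k^+=K_k\cup\bigcup_jE_{k,j}$. Every letter
of $K_k$ begins some word of $K_k$ and ends some word of $K_k$. For $n=1$ this comes
from the orientation, and for $n>1$ from transitivity of the alternating group.

A \emph{letter map} is a substitution sending letters to letters. A \emph{copy} of
$K_k$ in a set $W$ of words is a letter map $\sigma$ with $\sigma(K_k)\subseteq W$.

\begin{lem}\label{lem:rigid}
If $\sigma$ is a copy of $K_k$ in $K_l^+$, then $l=k$, $\sigma(K_k)=K_k$, and
$\sigma(e_{k,j})\in E_{k,j}$ for all $j$.
\end{lem}
\begin{proof}
Each word of $K_l^+$ contains each anchor exactly once. If some anchor were not the
image of an anchor, exactly one end of every edge of $G_k$ would be mapped to it, and
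$G_k$ would be bipartite. Hence $\sigma$ permutes the anchors and induces a
homomorphism $G_k\to G_l$. It follows that $l=k$ and that $\sigma$ fixes the vertices.
An arc that was not chosen shows that the permutation of the anchors is even.
\end{proof}

Let $I\subseteq[k]=\{1,\ldots,k\}$. Call a set $R$ as above a \emph{$(k,I)$-set} if
some letter map sends $R$ into $K_k^+$, and every copy $\sigma$ of $K_k$ in $R$
satisfies
\[
 \sigma(e_{k,j})\in R\quad\Longleftrightarrow\quad j\in I.
\]
Suppose that a letter map $g$ sends a set $W$ into $K_k^+$. Let $I(W)$ be the set of
$j$ such that $\sigma(e_{k,j})\in W$ for some copy $\sigma$ of $K_k$ in $W$. For
$I(W)\subseteq I\subseteq[k]$, put
\[
 W^I=W\cup\{\sigma(e_{k,j}):j\in I,\ \sigma\text{ a copy of $K_k$ in $W$}\}.
\]
By Lemma~\ref{lem:rigid}, the map $g$ sends $\sigma(e_{k,j})$ into $E_{k,j}$. This
word therefore determines $j$, and it is not among the words $\sigma'(K_k)$ of any copy
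$\sigma'$ in $W^I$. Hence $W^I$ has the same copies as $W$ and is a $(k,I)$-set.

A \emph{closure system} on $[k]$ is a family of subsets that contains $[k]$ and is
closed under intersection. Let $\mathbb C_k$ be the lattice of these families under
inclusion. Its meet is intersection, and the join of two families consists of the
intersections of a member of one with a member of the other.

\begin{pro}\label{pro:embedding}
The lattice $\prod_{k\geq1}\mathbb C_k$ embeds in $[\Fvar_n,\Fvar_{n+1}]$ and in
$[\Uvar_n,\Uvar_{n+1}]$.
\end{pro}
\begin{proof}
Let $\mathcal X$ be $\Fvar_n$ or $\Uvar_n$. For
$\mathcal M=(\mathcal M_k)\in\prod_k\mathbb C_k$, let $\Phi(\mathcal M)$ be the variety
generated by $\mathcal X$ and all $\Syn(R)$, where $R$ is a $(k,I)$-set with $k\geq1$
and $I\in\mathcal M_k$. By (J1), it lies in the required interval. Let $\mathcal Y$ be
the image under $\Phi$ of the greatest element.

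A $(k,I\cap I')$-set $R$ equals $R^I\cap R^{I'}$. Hence $\Syn(R)$ is a homomorphic
image of a subalgebra of $\Syn(R^I)\times\Syn(R^{I'})$, and $\Phi$ preserves joins.

For $H\subseteq[k]$ and $j\in[k]$, consider the inequality
\[
 \eta(k,H,j):\qquad e_{k,j}\leq K_k\oplus\bigoplus_{h\in H}e_{k,h}.
\]
It holds in $\mathcal X$ by (J2). Suppose that it fails in $\Syn(R)$ for an $(l,I)$-set
$R$. Since its left side is multilinear, the failure is witnessed by a word
substitution and a context. No word of $L(R)$ is longer than $2n$, so the context is
empty and the substitution is a copy of $K_k$ in $R$. Thus $l=k$ by
Lemma~\ref{lem:rigid}, and also $H\subseteq I$ and $j\notin I$. Conversely, the
inequality fails in $\Syn(K_k^I)$ whenever $H\subseteq I$ and $j\notin I$. Therefore
\begin{equation}\label{eq:closure}
 \Phi(\mathcal M)\models\eta(k,H,j)\quad\Longleftrightarrow\quad j\in\overline H,
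\end{equation}
where $\overline H$ is the least member of $\mathcal M_k$ containing $H$. In
particular, $\Phi$ is injective. The same reduction to copies shows that $\mathcal Y$
satisfies
\begin{equation}\label{eq:twocopies}
 e_{k,h}\leq K_k\oplus K_k'\oplus e_{k,h}',
\end{equation}
where primes indicate a renaming to new variables.

We claim that every inequality $u\leq P$ of $\Phi(\mathcal M)$ follows within
$\mathcal Y$ from the inequalities $\eta(k,H,j)$ of $\Phi(\mathcal M)$. We may assume
that it fails in $\mathcal Y$. Then there are a $(k,I)$-set $R$, a substitution
$\varphi$ and a context $p,q$ such that $p\varphi(P)q\subseteq L(R)$, while some
$w\in p\varphi(u)q$ is outside $L(R)$. The inequality holds in $\Syn(R^{[k]})$, so
$p\varphi(u)q\subseteq L(R^{[k]})$. Hence $u$ is multilinear and $|w|=2n$. We may thus
take $\varphi$ to be a word substitution with $p\varphi(u)q=w$.

Replace all occurrences of letters in $p$, in $q$, and in the words $\varphi(y)$, for
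the variables $y$ of $P\oplus u$, by distinct new letters. Call the results
$p',q',\varphi'$, and put $P'=p'\varphi'(P)q'$ and $u'=p'\varphi'(u)q'$. Let $W$ be the
set of words of length $2n$ in $P'$. Restoring the old letters sends $W$ into $R$ and
$u'$ to $w$. Thus $W$ has a letter map into $K_k^+$, and $u'\notin W$. Put $H=I(W)$.
Since $P'\subseteq L(W^{\overline H})$ and $u'\leq P'$ holds in
$\Syn(W^{\overline H})$, we get $u'=\sigma(e_{k,j})$ for a copy $\sigma$ in $W$ and
some $j\in\overline H$.

Each letter in the image of a copy in $W$ begins a word of $P'$ and ends a word of
$P'$. Such an image has at least two letters, so $p'=q'=\eps$. Moreover, each of its
letters is an entire word $\varphi'(y)$, and we identify it with $y$. Then every copy
in $W$ is a copy in $P$, and $u=\sigma(e_{k,j})$. For each $h\in H$, there is also a
copy $\tau$ in $P$ with $\tau(e_{k,h})\in P$. By \eqref{eq:twocopies}, the variety
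$\mathcal Y$ satisfies $\sigma(e_{k,h})\leq P$ for all $h\in H$. Hence $\eta(k,H,j)$
implies $u\leq P$ within $\mathcal Y$, which proves the claim.

The closure of a set in $\mathcal M_k\cap\mathcal M_k'$ is reached by alternately
closing it in $\mathcal M_k$ and in $\mathcal M_k'$. By \eqref{eq:closure}, the variety
$\Phi(\mathcal M)\cap\Phi(\mathcal M')$ therefore satisfies every $\eta(k,H,j)$ that
holds in $\Phi(\mathcal M\wedge\mathcal M')$. The claim now shows that $\Phi$ preserves
meets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Both (i) and (ii) imply (iii), and (iii) implies (iv) by
Proposition~\ref{pro:restriction}.

Let $A$ be a finite meet-semilattice, regarded as a proper subset of $[k]$. Send each
subsemilattice to the family consisting of $[k]$ and the principal ideals of $A$
generated by its elements. This embeds the subsemilattice lattice of $A$ in
$\mathbb C_k$. By \cite{Rep,Ada}, every finite lower bounded lattice thus embeds in
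$\mathbb C_k$ for all large $k$. Proposition~\ref{pro:embedding} now shows that (iv)
implies (i) and (ii).

A finite lattice satisfying (iv) embeds in a finite subproduct, and so is lower
bounded. The countably generated free lattice satisfies (iv) by \cite{Day}. Subvariety
lattices of locally finite varieties satisfy (iv) by
Proposition~\ref{pro:restriction}.
\end{proof}

\begin{remark}
The lattice of convex subsets of a four-element chain is join-semidistributive but not
lower bounded; see \cite{AGT}. It is therefore an interval of ai-semiring varieties,
although it is not even a sublattice of $[\V(S),\AI]$. Theorem~\ref{thm:matrix}
concerns sublattices only. We have not determined which lattices are subintervals of
$[\Fvar_n,\Fvar_m]$, nor which lattices are entire subvariety lattices of ai-semiring
varieties.
\end{remark}

\end{document}
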